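\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Rate Region of Quadratic Gaussian Source Coding
with More Than Two Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the distributed compression of $L$ jointly Gaussian
sources, each with its own encoder and its own mean squared error
constraint. The rate region is known for $L=2$ and is open for $L\ge3$.
Each source is cut at a suitable noise floor and, as in Zhou and Yu's
approximation of the capacity region of the cyclic interference channel,
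inner and outer bounds are compared one constraint at a time. It
is first shown that one explicit Berger-Tung test channel is within
$1\frac12$ bits per encoder of the entire rate region, for every $L$, all
distortions and every walk-summable source. This class contains all tree
models and all attractive or diagonally dominant Gauss-Markov fields. For
three encoders and an arbitrary nonsingular covariance, a lattice layer and
a further outer bound give the rate region to within $2.8$ bits. For four or
more encoders and an arbitrary covariance, it is proved that no closed-form
region is within any constant gap. Together these results show that the
Gauss-Markov fields on a 2-connected signed graph have a closed-form
constant-gap approximation if and only if the graph is balanced or is a
triangle.
\end{abstract}

\section{Introduction}

Distributed source coding models a system in which several terminals observe
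correlated signals, compress them separately, and report to one decoder, as
in a sensor network. Its basic continuous instance has $L$ jointly Gaussian
sources and a mean squared error constraint on each of them. The rate region
of this problem remains unknown for every $L\ge3$ \cite[Ch.~12]{EK}.

The standard achievable region is that of Berger \cite{Berger} and Tung
\cite{Tung}, in which each encoder quantizes and then bins. Oohama
\cite{Oohama97} and Wagner, Tavildar and Viswanath \cite{WTV} showed that it
is optimal for two encoders. With more encoders, the known exact results
need special assumptions. They concern a tree-structured source with a
single distortion constraint \cite{TVW}, the sum rate under conditions on
the covariance and the distortions \cite{WTV,WCW,Oohama10}, or the regimes
of high resolution and weak dependence \cite{ZB,WC}. In general, Gaussian
quantization and binning is not optimal. Krithivasan and Pradhan \cite{KP}
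showed that a lattice version of the K\"orner-Marton scheme \cite{KM} can do
better when the decoder wants the difference of two sources.

The earlier works closest to this paper are three approximation results.
Maddah-Ali and Tse \cite{MT09} found the rate region of three
tree-structured sources to within a constant gap. Wagner \cite{Wagner}
obtained a constant-gap result for two encoders and a decoder that wants a
linear function. Maddah-Ali and Tse \cite{MT10} treated three sources of
which the third is an exact linear function of the other two and is the only
one reconstructed. These results do not cover a general three-encoder
problem, and they do not say what happens as encoders are added. The question
addressed here is for which numbers of encoders, and for which dependence
graphs, the whole rate region has a constant-gap approximation.

The method has a parallel in the interference channel. Etkin, Tse and Wang
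\cite{ETW} split each signal at the noise level of the receiver that it
disturbs, so that the part below the split at most doubles the noise. Zhou
and Yu \cite{ZY} showed that this rule still works in a cyclic network of
any size. They wrote the achievable region as a list of constraints on sums
of rates and matched each constraint with a genie-aided bound of the same
shape. The two differ by an amount proportional to the number of rates in
the sum, so the gap per user does not grow with the network.

In source coding there is no receiver noise, and the first task is to choose
a noise floor for each source. The distortion $D_i$ is the wrong level. A source with a
loose constraint may be a very useful helper, and quantizing it at $D_i$
discards that help. This paper uses instead the variance that remains in
source $i$ after \emph{all} sources have been observed at their distortion
levels. The second task is to show that the parts below these levels are
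harmless. Each is harmless alone, but several of them may combine into
something that the decoder wants, which is the K\"orner-Marton effect.

The main contributions are as follows. For walk-summable sources \cite{MJW},
a trace inequality shows that the parts below the noise floor, taken
together, at most double the noise on average. This gives a gap of
$1\frac12$ bits for every $L$. For three arbitrary sources, the
K\"orner-Marton effect is confined to one layer, which can be sent either by
one encoder or by both of the others. This choice leads to constraints on
$R_{sum}+R_i$, as in \cite{ZY}, and ten inequalities then describe the rate
region to within $2.8$ bits. Finally, as soon as a frustrated cycle lies in
a 2-connected graph on four or more sources, no closed-form region is within
a constant gap. These three cases cover all 2-connected signed graphs.

The negative result rests on a difference between rational and irrational
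coefficients. Such a difference was found for interference channels by Etkin
and Ordentlich \cite{EO} and was developed in \cite{MGMK,WSV}. For lossless
computation over finite fields, a dependence on the cross-ratio of four
lines is described by Sun \cite{Sun}. The contribution here is to show that
the effect occurs in the quadratic Gaussian problem on each of the above
graphs, and that it excludes every closed-form approximation.

\section{Source Model}

Let $X=(X_1,\ldots,X_L)\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is positive
definite, and let $J=\Sigma^{-1}$. The source is i.i.d.\ in time. Encoder
$i$ maps $X_i^n$ to a message $M_i$ with at most $2^{nR_i}$ values. From
$M=(M_1,\ldots,M_L)$ the decoder forms estimates that must satisfy
\begin{equation}
\frac1n\,\mathbb E\|X_i^n-\hat X_i^n\|^2\le D_i,\qquad i=1,\ldots,L,
\end{equation}
where $0<D_i<\infty$. A source with $D_i\ge\Sigma_{ii}$ is a pure helper.
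Write $D=\diag(D_1,\ldots,D_L)$. The rate region $\cR=\cR(\Sigma,D)$ is the
closure of the set of rate tuples of such codes. It is convex by
time-sharing, and it is closed under increasing any rate.

Logarithms are to base $2$, $R(T)=\sum_{i\in T}R_i$, and $\one$ is the
all-one vector. An achievable region $\mathcal A$ is \emph{within $b$ bits}
of the rate region if $\cR+b\one\subseteq\mathcal A$.

For a symmetric matrix $A$ with positive diagonal, its comparison matrix has
the same diagonal and has off-diagonal entries $-|A_{ij}|$. Let $\bar J$ be
the comparison matrix of $J$. The source is \emph{walk-summable} \cite{MJW}
if
\begin{equation}\label{ws}
\bar J\succ0 .
\end{equation}
For example, (\ref{ws}) holds whenever $J$ is strictly diagonally dominant.

A signed graph $G$ on $\{1,\ldots,L\}$ is a simple graph with a sign
$s_{ij}=\pm1$ on each edge. The source has \emph{pattern} $G$ if $J_{ij}=0$
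for distinct nonadjacent $i,j$ and $s_{ij}J_{ij}\le0$ on every edge. Thus
$s_{ij}$ prescribes the sign of a partial correlation. A cycle is
\emph{frustrated} if the product of its signs is $-1$, and $G$ is
\emph{balanced} if it has no frustrated cycle.

Replacing $X_i$ by $-X_i$ does not affect $\cR$. Such sign changes can set
the signs on a spanning forest at will, so only the signs of cycles matter.
If $G$ is balanced, they turn $J$ into $\bar J$, and the source is
walk-summable. This includes Gauss-Markov trees. It also includes trees with
hidden nodes, because a Schur complement of a positive definite matrix with
nonpositive off-diagonal entries is again such a matrix.

\section{Within $1\frac12$ Bits of the Rate Region in the Walk-Summable Regime}

Let $V_i=X_i+Z_i$, where the $Z_i\sim\mathcal N(0,D_i)$ are independent of
each other and of $X$. The vector $V$ stands for what the decoder is
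required to know. Define
\begin{equation}\label{floor}
K=\Cov(X|V)=(J+D^{-1})^{-1},\qquad k_i=K_{ii}<D_i .
\end{equation}
The number $k_i$ is the noise floor of source $i$. This section shows that
quantizing at $k_i$ is nearly optimal on the whole boundary of the rate
region. Only the last step of the argument uses (\ref{ws}).

\subsection{Achievable Rate Region}

The following is the Berger-Tung inner bound with Gaussian test channels
\cite{Berger,Tung}; see also \cite{WCW,Oohama10}.

\begin{theo}\label{bt}
Let $U_i=X_i+N_i$, where the $N_i$ are zero-mean Gaussian, independent of
each other and of $(X,V)$, and $0<\Var N_i\le D_i$. Then $\cR$ contains
every rate tuple with
\begin{equation}\label{inner}
R(T)\ge\alpha_T:=I(X;U_T|U_{T^c})\qquad\text{for all }T\subseteq\{1,\ldots,L\}.
\end{equation}
\end{theo}

From now on $\Var N_i=k_i$, unless stated otherwise.

\subsection{Rate Region Outer Bound}

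The outer bound is the cut-set bound, written in terms of $V$ as in Zamir's
rate-loss argument \cite{Zamir}.

\begin{theo}\label{cut}
For every source, every $R\in\cR$ and every nonempty $T$,
\begin{equation}\label{outer}
R(T)\ge\beta_T-\frac{|T|}2,\qquad
\beta_T:=I(X;V|X_{T^c})=\frac12\log\det\bigl(I+D_T^{-1}J_{TT}^{-1}\bigr).
\end{equation}
\end{theo}

\begin{IEEEproof}
Let $F$ be any side information such that $(X^n,F)$ is independent of $Z^n$.
The difference $V_i^n-\hat X_i^n$ has average power at most $2D_i$, so
$h(V_i^n|M,F)\le h(Z_i^n)+n/2$. Hence
\begin{equation}\label{slack}
I(X^n;V_T^n|M,F)\le n|T|/2 .
\end{equation}
Now give $X_{T^c}^n$ to the decoder. Since $M$ is a function of $X^n$,
\[
nR(T)\ge H(M|X_{T^c}^n)\ge I(M;V_T^n|X_{T^c}^n)
=n\beta_T-I(X^n;V_T^n|M,X_{T^c}^n),
\]
and (\ref{slack}) gives (\ref{outer}).
\end{IEEEproof}

\subsection{Rate Region to Within $1\frac12$ Bits}

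\begin{theo}\label{main}
For every $L$, every walk-summable source and all distortions, the region
(\ref{inner}) with $\Var N_i=k_i$ is within $1\frac12$ bits of the rate
region.
\end{theo}

\begin{IEEEproof}
By Theorem~\ref{cut}, it is enough to show that $\alpha_T\le\beta_T+|T|$ for
every nonempty $T$. Put $S=T^c$. By the chain rule,
\[
\alpha_T\le I(X;V_T,U_T|U_S)
=I(X_S;V_T|U_S)+\beta_T+I(X;U_T|V_T,U_S).
\]
Since $k_i\le D_i$, the observation $(V_T,U_S)$ is less noisy than $V$.
Thus $\Var(X_j|V_T,U_S)\le k_j$, and the last term is at most $|T|/2$. For
every source, therefore,
\begin{equation}\label{split}
\alpha_T\le\beta_T+\frac{|T|}2+\sigma_T,\qquad\sigma_T:=I(X_S;V_T|U_S).
\end{equation}
The term $\sigma_T$ measures what the parts of $X_S$ below the noise floor
say about the wanted part of $X_T$. It is zero if $S$ is empty. It remains
to show that $\sigma_T\le|T|/2$ for nonempty $S$.

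Write $V_T=CX_S+\tilde Z$, where $C=-J_{TT}^{-1}J_{TS}$ and $\tilde Z$ is
independent of $(X_S,U_S)$ with covariance $\Omega=J_{TT}^{-1}+D_T$. Since
$\Omega^{-1}=J_{TT}(J_{TT}+D_T^{-1})^{-1}D_T^{-1}$,
\begin{equation}\label{B}
B:=C^{\mathsf T}\Omega^{-1}C
=J_{ST}\,(J_{TT}+D_T^{-1})^{-1}\,D_T^{-1}\,J_{TT}^{-1}\,J_{TS}.
\end{equation}
We have $\Cov(X_S|U_S)\preceq\diag(k_i)_{i\in S}$. The inequality of
arithmetic and geometric means, applied to the eigenvalues, then gives
\begin{equation}\label{amgm}
\sigma_T=\frac12\log\det\bigl(I+\Omega^{-1}C\Cov(X_S|U_S)C^{\mathsf T}\bigr)
\le\frac{|T|}2\log\Bigl(1+\frac1{|T|}\sum_{i\in S}K_{ii}B_{ii}\Bigr).
\end{equation}
Next, $V_T$ is an estimate of $CX_S$ with error covariance $\Omega$. Hence
$CK_{SS}C^{\mathsf T}=\Cov(CX_S|V)\preceq\Omega$, and
\begin{equation}\label{trace}
\sum_{i,j\in S}K_{ij}B_{ij}=\tr\bigl(\Omega^{-1}CK_{SS}C^{\mathsf T}\bigr)\le|T|.
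\end{equation}

The sum in (\ref{amgm}) is the diagonal part of (\ref{trace}), and the
off-diagonal terms may be negative. To remove them, consider a second source
with precision matrix $\bar J$ and the same distortions. It exists by
(\ref{ws}). Let $\bar K$ and $\bar B$ be its matrices (\ref{floor}) and
(\ref{B}), which also satisfy (\ref{trace}). Applying (\ref{ostrowski}) of
Appendix~\ref{useful} to $J+D^{-1}$, $J_{TT}$ and $J_{TT}+D_T^{-1}$ gives
\[
|K_{ij}|\le\bar K_{ij},\qquad|B_{ij}|\le\bar B_{ij}.
\]
Consequently every term $K_{ij}B_{ij}+\bar K_{ij}\bar B_{ij}$ is
nonnegative, and
\[
2\sum_{i\in S}K_{ii}B_{ii}
\le\sum_{i,j\in S}\bigl(K_{ij}B_{ij}+\bar K_{ij}\bar B_{ij}\bigr)\le2|T|.
\]
By (\ref{amgm}), $\sigma_T\le|T|/2$.
\end{IEEEproof}

The gap grows slowly as the source moves away from this regime.

\begin{corol}\label{robust}
If $\Sigma'/\lambda\preceq\Sigma\preceq\Sigma'$ for some walk-summable
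$\Sigma'$, then the region (\ref{inner}), with the noise floors of
$\Sigma'$, is within $\frac32+\frac12\log\lambda$ bits of $\cR(\Sigma,D)$.
\end{corol}

\begin{IEEEproof}
Conditional covariances are monotone in the joint covariance. Thus
$\alpha_T(\Sigma)\le\alpha_T(\Sigma')\le\beta_T(\Sigma')+|T|$ and
$\beta_T(\Sigma')\le\beta_T(\Sigma)+\frac{|T|}2\log\lambda$. Now apply
Theorem~\ref{cut}.
\end{IEEEproof}

\section{Three-Encoder Rate Region to Within $2.8$ Bits}

In this section $L=3$ and $\Sigma$ is arbitrary. The term $\sigma_T$ can now
be large when $T$ has one element, since two sources may determine the third
through their parts below the noise floor. Both bounds have to be improved.
Below, $(i,j,l)$ ranges over the permutations of $(1,2,3)$,
$R_{sum}=R_1+R_2+R_3$, and braces are omitted from subscripts.

\subsection{Achievable Rate Region}

\begin{theo}\label{in3}
Let $e_i=\frac12\log\bigl(1+\frac1{J_{ii}k_i}\bigr)$, and let $\mathcal P$
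be the set of rate triples that satisfy
\begin{align}
R_i&\ge e_i,\label{p1}\\
R_i+R_j&\ge\alpha_{ij},\label{p2}\\
R_{sum}&\ge\alpha_{123},\label{p3}\\
R_{sum}+R_i&\ge\alpha_{123}+\alpha_i.\label{p4}
\end{align}
Then $\mathcal P+1.05\,\one\subseteq\cR$.
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app_in}.
\end{IEEEproof}

There are ten constraints in all. Compared with (\ref{inner}), the bound on
$R_i$ has dropped from $\alpha_i$ to $e_i$. The difference is a layer of
source $i$ that the other two encoders can deliver as a lattice sum. Each
bit that encoder $i$ saves in this way costs one bit at each of the other
two, which explains (\ref{p4}).

\subsection{Rate Region Outer Bound}

\begin{theo}\label{out3}
Every $R\in\cR$ satisfies
\begin{equation}\label{extra}
R_{sum}+R_i\ge\beta_{ij}+\beta_{il}+I(U_j;U_l)-4 .
\end{equation}
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app_out}.
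\end{IEEEproof}

This bound cannot be replaced by cut-set bounds. As an example, let $X_1$
and $X_2$ have unit variance with $\Var(X_1-X_2)=P^{-1}$, let $X_3$ be
$X_1-X_2$ plus independent noise of variance $P^{-2}$, and let
$(D_1,D_2,D_3)=(P^{-1},P^{-1},P^{-2})$. Up to terms bounded in $P$, we have
$\beta_i=0$, $\beta_{ij}=I(U_1;U_2)=\frac12\log P$ and $\beta_{123}=\log P$.
Up to such terms, the point $(\frac12,\frac12,0)\log P$ meets every cut-set
bound and misses (\ref{extra}) by $\frac12\log P$.

\subsection{Rate Region to Within $2.8$ Bits}

\begin{theo}\label{three}
For three encoders, every positive definite $\Sigma$ and all distortions,
\begin{equation}
\mathcal P+1.05\,\one\subseteq\cR\subseteq\mathcal P-1.75\,\one .
\end{equation}
\end{theo}

\begin{IEEEproof}
The first inclusion is Theorem~\ref{in3}. For the second, let
$\delta_{(\cdot)}$ be the amount by which a constraint in
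(\ref{p1})--(\ref{p4}) exceeds the outer bound on the same sum of rates.

Since $k_i\ge(J_{ii}+D_i^{-1})^{-1}$, we have
$e_i\le\frac12\log(2+\frac1{J_{ii}D_i})\le\beta_i+\frac12$. Thus
$\delta_{R_i}\le1$.

By (\ref{split}), $\alpha_{123}\le\beta_{123}+\frac32$. Thus
$\delta_{R_{sum}}\le3$.

Since $I(X;U_l)=\frac12\log(1+\Sigma_{ll}/k_l)\ge\frac12\log(\Sigma_{ll}/k_l)=I(X_l;V)$,
\begin{equation}\label{pair}
\alpha_{ij}=\alpha_{123}-I(X;U_l)\le\beta_{123}+\tfrac32-I(X_l;V)
=\beta_{ij}+\tfrac32 .
\end{equation}
Thus $\delta_{R_i+R_j}\le\frac52$.

Finally, $U_j$ and $U_l$ are independent given $X$, so
$I(X;U_j,U_l)=I(X;U_j)+I(X;U_l)-I(U_j;U_l)$. It follows that
\[
\alpha_{123}+\alpha_i=\alpha_{ij}+\alpha_{il}+I(U_j;U_l),
\]
and (\ref{extra}) and (\ref{pair}) give $\delta_{R_{sum}+R_i}\le7$.

In each case $\delta$ is at most $\frac74$ times the number of rates in the
sum, counted with multiplicity.
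\end{IEEEproof}

\section{No Closed-Form Approximation in the Frustrated Regime}

Call a family of regions $\mathcal F(\Sigma,D)$ \emph{closed-form} if the
relation $R\in\mathcal F(\Sigma,D)$ can be written as one finite formula in
the entries of $R$, $\Sigma$ and $D$. The formula may use real constants,
arithmetic, $\exp$, $\log$, inequalities, Boolean operations, and
quantifiers over real variables. This allows case distinctions, convex
hulls, and optimization over finitely many real parameters. The regions in
Theorems~\ref{main} and \ref{three} are closed-form, and so is the
convexified union of the Gaussian Berger-Tung regions.

Such a family is a \emph{constant-gap approximation} for a class of sources
if there is a finite $g$ with the following property. For every source in
the class and all $D$, each point of either $\mathcal F$ or $\cR$ is within
$g$, in every coordinate, of a point of the other.

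\begin{theo}\label{neg}
Suppose that $G$ has a 2-connected subgraph with at least four vertices that
contains a frustrated cycle. Then the sources with pattern $G$ have no
closed-form constant-gap approximation.
\end{theo}

The proof uses the following family of sources, which is constructed in
Appendix~\ref{app_neg}.

\begin{lemma}\label{family}
For such a $G$ there are a vector $r$, sources $\Sigma_{\theta,P}$ with
pattern $G$, and distortions $D_P$, whose entries are rational functions of
$\theta>1$ and $P>1$, with the following property. The statement
\begin{equation}\label{star}
\text{for every $\epsilon>0$ and all sufficiently large $P$,}\quad
(r+\epsilon\one)\log P\in\cR(\Sigma_{\theta,P},D_P)
\end{equation}
is true if $\theta$ is a quadratic irrational and false if $\theta$ is an
integer.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{neg}]
Suppose that $\mathcal F$ is a closed-form constant-gap approximation. Since
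$g<\epsilon\log P$ for large $P$, statement (\ref{star}) keeps its truth
value if membership in $\cR$ is replaced by the condition that
$(r+\epsilon\one)\log P$ dominates a point of $\mathcal F$. The set of
$\theta>1$ that satisfy (\ref{star}) is therefore described by a formula of
the above kind. By Wilkie's theorem \cite{Wilkie} that the real exponential
field is o-minimal, every subset of $\mathbb R$ described by such a formula
is a finite union of points and intervals. By Lemma~\ref{family}, this set
meets every interval $(m,m+1)$, $m=1,2,\ldots$, and contains no integer.
This is a contradiction.
\end{IEEEproof}

\section{Cyclic Sources and Other 2-Connected Patterns}

Theorems~\ref{main}, \ref{three} and \ref{neg} combine into the following
classification.

\begin{corol}\label{class}
Let $G$ be a 2-connected signed graph. The sources with pattern $G$ have a
closed-form constant-gap approximation if and only if $G$ is balanced or is
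a triangle. The class of all $L$-dimensional sources has one if and only if
$L\le3$.
\end{corol}

For the second statement, note that every source with $L\le2$ is
walk-summable, and that a frustrated $L$-cycle meets the hypothesis of
Theorem~\ref{neg} when $L\ge4$.

The counterpart of the channel in \cite{ZY} is the cyclic source, in which
$X_i$ is independent of the other sources given its two neighbors on a ring.
Its behavior is decided by the product of the signs around the ring. If the
product is positive, the gap is at most $1\frac12$ bits for a ring of any
length. If it is negative, the gap is at most $2.8$ bits for $L=3$, and there
is no closed-form constant-gap approximation for any $L\ge4$.

\section{Conclusion}

This paper approximates the rate region of quadratic Gaussian source coding
with more than two encoders. Quantizing each source at its noise floor is
within $1\frac12$ bits of optimal for all walk-summable sources, whatever
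the number of encoders. One more lattice layer gives a gap of $2.8$ bits for
any three sources, and three is the largest number of arbitrary sources for
which a closed-form result of this kind exists.

The exact rate region is not determined here, and the constants have not
been optimized. Among graphs that are not 2-connected, one case is left
open: frustrated cycles are present, but each of them is a triangle that
forms a block by itself.

\appendix

\subsection{Proof of Theorem~\ref{in3}}\label{app_in}

Every step of the scheme is an instance of the following lemma. It combines
dithered quantization \cite{ZF} with the linear binning of \cite{KM}, as is
done with lattices in \cite{KP,Wagner,MT10}.

\begin{lemma}\label{sum}
Let $Y=\sum_{i\in A}c_iX_i$ and $w>0$. Suppose that the decoder holds side
information $F^n$, i.i.d.\ jointly with the source, and that $Y$ can be
estimated from $F$ with mean squared error at most $s$. Suppose that each
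encoder in $A$ uses shared randomness and a rate
\begin{equation}\label{sumrate}
R>\frac12\log\Bigl(|A|+\frac sw\Bigr)+\kappa,\qquad
\kappa=\frac12\log\frac{\pi e}6<0.255 .
\end{equation}
Then, with probability tending to one, the decoder can recover the $n$
samples of $\hat Y=Y+\sum_{i\in A}E_i$. Here the $E_i$ have mean zero and
variance $w$, and are independent of each other and of $(X,F)$.
\end{lemma}

\begin{IEEEproof}
Let $\Delta=\sqrt{12w}$, and let $\Gamma_i$ be fresh independent dithers,
uniform on $[0,\Delta)$. Let $Q_i$ be the integer nearest to
$(c_iX_i+\Gamma_i)/\Delta$. Then $E_i=\Delta Q_i-\Gamma_i-c_iX_i$ has the
stated properties, and $\hat Y=\Delta Q-\sum_i\Gamma_i$ with $Q=\sum_iQ_i$.
The residue of $\hat Y$ modulo $\Delta$ is a function of the dithers, and it
is uniform and independent of $F$. Therefore
\[
H_0:=H(Q|F,\Gamma)
\le H\bigl(\lfloor\hat Y/\Delta\rfloor\,\big|\,F,\ \hat Y\bmod\Delta\bigr)
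=h(\hat Y|F)-\log\Delta
\le\frac12\log\frac{2\pi e(s+|A|w)}{12w}<R .
\]

Choose a prime $p\in(2n,4n)$ and a uniformly random matrix over
$\mathbb F_p$ with $n$ columns and $\lfloor nR/\log p\rfloor$ rows. Each
encoder multiplies $Q_i^n$ by this matrix and sends the result. The decoder
adds the results and obtains the image of $Q^n$.

Fix $\epsilon\in(0,R-H_0)$. With probability tending to one, all entries of
$Q^n$ have magnitude at most $n$, by Chebyshev's inequality, and $Q^n$ has
probability at least $2^{-n(H_0+\epsilon)}$ given $(F^n,\Gamma^n)$. At most
$2^{n(H_0+\epsilon)}$ sequences have both properties, and they are distinct
modulo $p$. A wrong one has the same image as $Q^n$ with probability at most
$p2^{-nR}$. The union bound completes the proof.
\end{IEEEproof}

Fix an ordering of the encoders, labeled $1,2,3$. Put $a_1=I(X;U_1)$ and
$a_2=I(X;U_2|U_1)$, and let
\[
v=\Var(X_3|X_1,X_2)=\frac1{J_{33}},\qquad v_0=\Var(X_3|U_1,U_2)\ge v,\qquad
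c=\frac12\log\frac{v_0+k_3}{v+k_3}.
\]
Then $\alpha_3=c+e_3$, $\alpha_{23}=a_2+\alpha_3$ and
$\alpha_{123}=a_1+a_2+\alpha_3$. Consider the two points
\[
R'=(a_1,\,a_2,\,\alpha_3),\qquad R''=(a_1+c,\,a_2+c,\,e_3).
\]

Apply Lemma~\ref{sum} to $X_1$, $X_2$ and $X_3$ in turn, with $w=k_1$, $k_2$
and $k_3$, and with the earlier outputs as side information. The outputs
have the same joint second moments with $X$ as $U_1,U_2,U_3$, so linear
estimates attain the Gaussian conditional variances. The rates needed are
$R'+\kappa\one$.

For $R''$, keep the first two steps and replace the third by the following
two.
\begin{itemize}
\item Encoders 1 and 2 apply the lemma to $Y=\mathbb E[X_3|X_1,X_2]$, with
$s=v_0-v$ and $w=v+k_3$. Each needs the further rate
\[
\frac12\log\frac{v_0+v+2k_3}{v+k_3}+\kappa\le c+\frac12+\kappa .
\]
The output estimates $X_3$ with mean squared error $v+2(v+k_3)$.
\item Encoder 3 applies the lemma to $X_3$, with $s=3v+2k_3$ and $w=k_3$. It
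needs the rate $e_3+\frac12\log3+\kappa$.
\end{itemize}
Both $2\kappa+\frac12$ and $\kappa+\frac12\log3$ are less than $1.05$.

In both schemes the intended output for $X_i$ has mean squared error
$k_i<D_i$. Let the decoder project its output onto the ball of radius
$\sqrt{n(\Sigma_{ii}+1)}$. This does not increase the error when $X_i^n$ is
in the ball. The event that $X_i^n$ is outside the ball, or that a decoding
step fails, has vanishing probability, and its contribution to the
distortion vanishes by the Cauchy-Schwarz inequality. The rates do not depend
on the shared randomness and the distortion constraints hold strictly, so
the randomness can be replaced by time-sharing among finitely many of its
values. Hence $R'+1.05\,\one$ and $R''+1.05\,\one$ are in $\cR$.

Now let $R\in\mathcal P$, and let $\mu$ be a nonnegative weight vector.
Order the encoders so that $\mu_1\le\mu_2\le\mu_3$. If
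$\mu_3\le\mu_1+\mu_2$, write
\[
\mu=(\mu_3-\mu_2)(1,1,2)+(\mu_1+\mu_2-\mu_3)(1,1,1)+(\mu_2-\mu_1)(0,1,1).
\]
The point $R'$ meets the three corresponding constraints of $\mathcal P$
with equality, so $\mu\cdot R\ge\mu\cdot R'$. Otherwise, write
\[
\mu=\mu_1(1,1,2)+(\mu_2-\mu_1)(0,1,1)+(\mu_3-\mu_1-\mu_2)(0,0,1).
\]
The point $R''$ meets these three constraints with equality, so
$\mu\cdot R\ge\mu\cdot R''$. Thus no nonnegative $\mu$ strictly separates
$R+1.05\,\one$ from $\cR$. Since $\cR$ is closed, convex and closed under
increasing rates, $R+1.05\,\one\in\cR$.

\subsection{Proof of Theorem~\ref{out3}}\label{app_out}

Take $i=3$. The genie is a variable that makes $X_1$ and $X_2$ conditionally
independent, a device used in \cite{WA,Wagner}. After a sign change, their
correlation coefficient $\rho$ lies in $[0,1)$. Write
\[
X_j/\sqrt{\Sigma_{jj}}=\sqrt\rho\,W+\sqrt{1-\rho}\,W_j,\qquad j=1,2,
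\]
where $W,W_1,W_2$ are independent standard Gaussians. Take them to be
independent of $X_3-\mathbb E[X_3|X_1,X_2]$ and of the noises in $U$ and
$V$. Then
\begin{equation}\label{common}
I(W;X|X_j)=\frac12\log\frac{1+\rho}{1-\rho}-\frac12\log\frac1{1-\rho}
\le\frac12,\qquad j=1,2 .
\end{equation}

Since $M_1$ is a function of $X_1^n$,
\begin{align*}
nR_{sum}\ge H(M)&=I(M;W^n)+H(M_1|W^n)+H(M|W^n,M_1)\\
&\ge I(M;W^n)+H(M_1|W^n,X_2^n)+H(M|W^n,X_1^n).
\end{align*}
Add $nR_3\ge H(M_3)$. Since $M_2$ is a function of $X_2^n$, this gives
\begin{equation}\label{chain}
n(R_{sum}+R_3)\ge I(M;W^n)+H(M|W^n,X_1^n)+H(M|W^n,X_2^n).
\end{equation}
The terms on the right satisfy
\begin{align*}
I(M;W^n)&\ge nI(V;W)-I(W^n;V^n|M),\\
H(M|W^n,X_j^n)&\ge I(M;V^n|W^n,X_j^n)
=nI(X;V|W,X_j)-I(X^n;V^n|M,W^n,X_j^n).
\end{align*}
By the chain rule and (\ref{slack}), the subtracted terms are bounded by
\begin{align*}
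I(W^n;V^n|M)+I(X^n;V^n|M,W^n,X_1^n)&\le I(W^n,X^n;V^n|M)=I(X^n;V^n|M)\le3n/2,\\
I(X^n;V^n|M,W^n,X_2^n)&=I(X^n;V_1^n,V_3^n|M,W^n,X_2^n)\le n .
\end{align*}
By (\ref{common}) and data processing,
\[
I(X;V|W,X_j)=I(X;V|X_j)-I(W;V|X_j)\ge I(X;V|X_j)-\tfrac12 .
\]
Substituting into (\ref{chain}) gives
\[
R_{sum}+R_3\ge I(V;W)+\beta_{23}+\beta_{13}-\tfrac72 .
\]
Finally, $U_1-W-U_2$ is a Markov chain and $\Var(X_1|V)=k_1$. Hence
\[
I(U_1;U_2)\le I(U_1;W)\le I(V;W)+I(U_1;W|V)\le I(V;W)+I(U_1;X_1|V)
=I(V;W)+\tfrac12 .
\]
This proves (\ref{extra}).

\subsection{Proof of Lemma~\ref{family}}\label{app_neg}

Implied constants in this appendix may depend on $G$ and $\theta$, but not
on $P$ or $n$.

\emph{1) A subgraph.} We claim that $G$ contains either a frustrated cycle
of length at least four, or two frustrated triangles with a common edge.
Suppose that there is no such cycle. Then the given 2-connected subgraph
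contains a frustrated triangle $uvw$ and a further vertex. By
2-connectivity, a path through this vertex joins two vertices of the
triangle, say $u$ and $v$, and otherwise avoids the triangle. Close the path
by the edge $uv$, or by the two edges at $w$. The two resulting cycles have
opposite signs. The second has length at least four, so it is not
frustrated. The first is then frustrated and must be a triangle, which
proves the claim.

Number the vertices of the subgraph so found as $1,\ldots,\ell$, in cyclic
order in the first case, and with $\{1,4\}$ as the common edge in the
second.

\emph{2) The sources.} Define vectors in $\mathbb R^2$ by
\[
b_1=(1,0),\quad b_2=(1,1),\quad b_3=(1,\theta),\quad
b_i=(4-i,1)\ \text{ for }4\le i\le\ell .
\]
We construct an $\ell\times\ell$ matrix $J_0\succeq0$ on the subgraph whose
kernel consists of the vectors $(\langle b_i,\xi\rangle)_i$,
$\xi\in\mathbb R^2$. It suffices to obtain the correct cycle signs, since
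sign changes then match the signs of $G$.

For two triangles, take the matrix of the quadratic form
$(z_2-z_1-z_4)^2+(z_3-z_1-\theta z_4)^2$. It has the required kernel. Its
entry is zero at $\{2,3\}$, positive on the common edge, and negative on the
other four edges, so both triangles are frustrated.

For a cycle, put $b_0=-b_\ell$, $b_{\ell+1}=-b_1$ and
$w_i=1/\det(b_i,b_{i+1})$. Then $w_2=1/(\theta-1)$, and every other $w_i$
equals $1$. The vector $w_{i-1}b_{i-1}+w_ib_{i+1}$ has zero determinant with
$b_i$, so it equals $g_ib_i$ for some real $g_i$. Let $J_0$ be the matrix of
\[
\sum_{i=1}^\ell g_iz_i^2-2\sum_{i=1}^\ell w_iz_iz_{i+1},\qquad z_{\ell+1}:=-z_1 .
\]
Exactly one edge has a positive entry, so the cycle is frustrated. By the
choice of $g_i$, all the required vectors lie in the kernel. One of them is
the vector $f$ of second coordinates of the $b_i$, for which $f_1=0$ and
$f_i>0$ for $i\ge2$. Given $z$, subtract a kernel vector to make $z_1=0$.
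The form then equals
\[
\sum_{i=2}^{\ell-1}w_if_if_{i+1}\Bigl(\frac{z_i}{f_i}-\frac{z_{i+1}}{f_{i+1}}\Bigr)^2 .
\]
This is nonnegative and vanishes only on multiples of $f$. Thus
$J_0\succeq0$ and its kernel is as required.

In both cases, extend $J_0$ by zeros to $L$ coordinates and let
$\Sigma_{\theta,P}=(I+P^2J_0)^{-1}$. Diagonalizing $J_0$ shows that
\begin{equation}\label{latent}
X_i=\langle b_i,\xi\rangle+\zeta_i,\qquad i\le\ell .
\end{equation}
Here $\xi=(\xi_1,\xi_2)$ is Gaussian with a nonsingular covariance that does
not depend on $P$, and $\zeta$ is an independent Gaussian vector with
variances $O(P^{-2})$. The remaining sources are independent of these. Apart
from $\zeta$, the first four sources are
\[
\xi_1,\qquad\xi_1+\xi_2,\qquad\xi_1+\theta\xi_2,\qquad\xi_2 .
\]
Let $D_2=1/P$ and $D_i=1\ge\Sigma_{ii}$ for $i\ne2$, so that only $X_2$ has
to be reconstructed. Let $r_1=r_3=r_4=\frac14$, and $r_i=0$ otherwise.

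\emph{3) Quadratic irrational $\theta$.} The scheme is a scalar alignment
scheme of the kind used in \cite{EO,MGMK}. Put
\[
\eta=\log P,\qquad\Delta=P^{-1/2}/\eta,\qquad
q=\lceil P^{1/4}\eta^2\rceil,\qquad\gamma=\theta/(\theta-1).
\]
Encoders 1, 4 and 3 send the integer parts of $X_1/\Delta$, $X_4/\Delta$ and
$X_3/((\theta-1)\Delta)$, each modulo $q$. Each rate is
$(\frac14+o(1))\log P$, and the other encoders are silent.

Outside an event whose probability decays faster than any power of $P$, we
have $|\xi_j|\le\eta$ and $|\zeta_i|\le\eta/P$ for all $i,j$. Assume this,
let $P$ be large, and put $t=\xi_1+\xi_2$. Note that
$\xi_1+(\xi_1+\theta\xi_2)/(\theta-1)=\gamma t$. By adding the first message
to each of the other two, the decoder learns $t/\Delta$ and
$\gamma t/\Delta$ modulo $q$, each to within $3$. It outputs a value
$\hat t\in[-2\eta,2\eta]$ that agrees with both residues to within $3$, or
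zero if there is none. Then, for some integers $m$ and $m'$,
\[
|(t-\hat t)/\Delta-qm|\le6,\qquad|\gamma(t-\hat t)/\Delta-qm'|\le6 .
\]
Hence $|\gamma m-m'|=O(1/q)$ and $|m|=O(\eta/(\Delta q))=O(q/\eta^2)$. Since
$\gamma$ is a quadratic irrational, Liouville's inequality gives a constant
$c_\gamma>0$ with $|\gamma m-m'|\ge c_\gamma/|m|$ for all $m\ne0$. For large
$P$ this forces $m=0$, so $|t-\hat t|\le6\Delta$. The output is always
bounded by $2\eta$, so the exceptional event contributes $o(1/P)$ to the
distortion. Thus $\mathbb E(X_2-\hat t)^2=o(1/P)$, and (\ref{star}) holds.

\emph{4) Integer $\theta=m\ge2$.} Let $R_0$ be the total rate of the
encoders other than 1, 3 and 4. We show that every code satisfies
\begin{equation}\label{arith}
(2m-1)(R_1+R_4)+(4m-3)R_3+(4m-2)R_0\ge(2m-1)\log P-O(1).
\end{equation}
At $R=r\log P$ the left side equals $(2m-\frac54)\log P$, so (\ref{arith})
shows that (\ref{star}) fails.

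Write $\xi^n$ as $(x,y)$ plus an independent Gaussian remainder, where
$x,y\in\mathbb R^n$ have i.i.d.\ $\mathcal N(0,c_0)$ entries and $c_0>0$ is
a small constant. Let $F_0$ consist of this remainder, $\zeta^n$, and the
sources outside the subgraph. Given $F_0$, the messages $M_1$, $M_4$ and
$M_3$ are functions of $x$, $y$ and $x+my$, respectively.

Obtain $x'$ and $y'$ from $x$ and $y$ by adding independent
$\mathcal N(0,1/P)$ noise to every entry. They are conditionally independent
given $F=(F_0,M_1,M_4)$. Write
$\tilde h(\cdot)=\frac1nh(\cdot)-\frac12\log(2\pi e/P)$, and define
\begin{align*}
a&=\tilde h(x'|F)+\tilde h(y'|F),&u&=\tilde h(x'+y'|F),\\
e&=\tfrac1nH(M_1,M_4|x',y',F_0),&v&=\tilde h(x'+my'|F).
\end{align*}
Since $I(x',y';M_1,M_4|F_0)\le n(R_1+R_4-e)$,
\begin{equation}\label{ea}
a\ge\log P-R_1-R_4+e-O(1).
\end{equation}
From $(M,F_0)$ one can estimate $x'+y'$ with mean squared error at most
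$3/P$ per entry. Thus $\tilde h(x'+y'|M,F_0)\le\frac12\log3$. Removing
messages from the conditioning gives
\begin{equation}\label{eu}
\tilde h(x'+y'|F,M_3)\le R_0+O(1),\qquad u\le R_0+R_3+O(1).
\end{equation}

The signal and the added noise are both isotropic, so $x+my$ is independent
of $(x',y')$ given $(x'+my',F_0)$. By the chain rule,
\[
I(x'+y';x+my\,|\,x'+my',F)\le I(x'+y',M_1,M_4;x+my\,|\,x'+my',F_0)\le ne .
\]
The map $(x',y')\mapsto(x'+my',x'+y')$ has determinant of magnitude $m-1$
per entry, and $(x+my,F_0)$ determines $M_3$. Therefore
\begin{equation}\label{ev}
a+\log(m-1)=v+\tilde h(x'+y'|x'+my',F)\le v+e+\tilde h(x'+y'|F,M_3).
\end{equation}
On the other hand, applying (\ref{dilate}) for each value of $F$ and
averaging gives $v\le u+2(m-1)(2u-a)$. Together with (\ref{eu}) and
(\ref{ev}), this yields
\[
(2m-1)a\le(4m-3)(R_0+R_3)+R_0+e+O(1).
\]
Substituting (\ref{ea}) and using $e\ge0$ proves (\ref{arith}).

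\subsection{Useful Inequalities}\label{useful}

The following two inequalities are known. Their short proofs are included
for completeness.

\begin{itemize}
\item If the comparison matrix $\bar A$ of a symmetric matrix $A$ is
positive definite, then, entry by entry,
\begin{equation}\label{ostrowski}
|A^{-1}|\le\bar A^{-1}.
\end{equation}
This is Ostrowski's inequality, which underlies the walk-sums of \cite{MJW}.
After a diagonal scaling, $A=I-E$ and $\bar A=I-|E|$. The largest eigenvalue
of $|E|$ is less than one, and it equals the spectral radius by the
Perron-Frobenius theorem. Hence
$|A^{-1}|=|\sum_{j\ge0}E^j|\le\sum_{j\ge0}|E|^j=\bar A^{-1}$.

\item Let $x$ and $y$ be independent random vectors with finite second
moments and finite differential entropies, and put
$\delta=2h(x+y)-h(x)-h(y)$. For every integer $m\ge1$,
\begin{equation}\label{dilate}
h(x+my)\le h(x+y)+2(m-1)\delta .
\end{equation}
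Inequalities of this type appear in \cite{WSV,MK}. The argument below
follows the discrete one in \cite{GGMT}. If $z$ is independent of the pair
$(p,q)$, then
\begin{equation}\label{triangle}
h(p-z)+h(q-z)\ge h(p-z,q-z)=h(p-q)+h(q-z|p-q)\ge h(p-q)+h(z).
\end{equation}
Let $\tilde x$ be an independent copy of $x$. Taking
$(p,q,z)=(x,\tilde x,-y)$ gives $h(x-\tilde x)-h(x)\le\delta$. By data
processing,
\[
h(x+y-\tilde x)-h(x-\tilde x)=I(x+y-\tilde x;y)\le I(x+y;y)=h(x+y)-h(x)\le\delta .
\]
Taking $(p,q,z)=(x+y,-jy,\tilde x)$ in (\ref{triangle}) now gives
\[
h\bigl(x+(j+1)y\bigr)-h(x+jy)\le h(x+y-\tilde x)-h(x)\le2\delta .
\]
Summing over $j=1,\ldots,m-1$ proves (\ref{dilate}).
\end{itemize}

\begin{thebibliography}{99}

\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge Univ. Press, 2011.

\bibitem{Berger} T.~Berger, ``Multiterminal source coding,'' in \emph{The
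Information Theory Approach to Communications}, G.~Longo, Ed. Springer, 1978.

\bibitem{Tung} S.-Y. Tung, ``Multiterminal source coding,'' Ph.D.
dissertation, Cornell Univ., 1978.

\bibitem{Oohama97} Y.~Oohama, ``Gaussian multiterminal source coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, 1997.

\bibitem{WTV} A.~B. Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of
the quadratic Gaussian two-encoder source-coding problem,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~5, 2008.

\bibitem{TVW} S.~Tavildar, P.~Viswanath, and A.~B. Wagner, ``The Gaussian
many-help-one distributed source coding problem,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, no.~1, 2010.

\bibitem{WCW} J.~Wang, J.~Chen, and X.~Wu, ``On the sum rate of Gaussian
multiterminal source coding: New proofs and results,'' \emph{IEEE Trans.
Inf. Theory}, vol.~56, no.~8, 2010.

\bibitem{Oohama10} Y.~Oohama, ``Distributed source coding of correlated
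Gaussian sources,'' arXiv:1007.4418, 2010.

\bibitem{ZB} R.~Zamir and T.~Berger, ``Multiterminal source coding with high
resolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~1, 1999.

\bibitem{WC} J.~Wang and J.~Chen, ``Vector Gaussian multiterminal source
coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014.

\bibitem{KP} D.~Krithivasan and S.~S. Pradhan, ``Lattices for distributed
source coding: Jointly Gaussian sources and reconstruction of a linear
function,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~12, 2009.

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum
of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, 1979.

\bibitem{MT09} M.~A. Maddah-Ali and D.~N.~C. Tse, ``Approximating the
rate-distortion region of the distributed source coding for three jointly
Gaussian tree-structured sources,'' in \emph{Proc. IEEE Int. Symp. Inf.
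Theory}, 2009.

\bibitem{Wagner} A.~B. Wagner, ``On distributed compression of linear
functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

\bibitem{MT10} M.~A. Maddah-Ali and D.~Tse, ``Interference nulling in
distributed lossy source coding,'' Univ. California, Berkeley, Tech. Rep.
UCB/EECS-2010-12, 2010.

\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian
interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf.
Theory}, vol.~54, no.~12, 2008.

\bibitem{ZY} L.~Zhou and W.~Yu, ``On the capacity of the $K$-user cyclic
Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~1, 2013; arXiv:1010.1044.

\bibitem{MJW} D.~M. Malioutov, J.~K. Johnson, and A.~S. Willsky, ``Walk-sums
and belief propagation in Gaussian graphical models,'' \emph{J. Mach. Learn.
Res.}, vol.~7, 2006.

\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the
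$K$-user Gaussian interference channel is discontinuous at rational channel
coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K.
Khandani, ``Real interference alignment: Exploiting the potential of single
antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and
the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, no.~1, 2015.

\bibitem{Sun} H.~Sun, ``Capacity of generic symmetric distributed linear
computation: The geometry of relations,'' arXiv:2611.09636, 2026.

\bibitem{Zamir} R.~Zamir, ``The rate loss in the Wyner-Ziv problem,''
\emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.

\bibitem{Wilkie} A.~J. Wilkie, ``Model completeness results for expansions
of the ordered field of real numbers by restricted Pfaffian functions and
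the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, no.~4, 1996.

\bibitem{ZF} R.~Zamir and M.~Feder, ``On universal quantization by
randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory},
vol.~38, no.~2, 1992.

\bibitem{WA} A.~B. Wagner and V.~Anantharam, ``An improved outer bound for
multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~5, 2008.

\bibitem{MK} M.~Madiman and I.~Kontoyiannis, ``Entropy bounds on abelian
groups and the Ruzsa divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~1, 2018.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's
conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244, 2024.

\end{thebibliography}

\end{document}
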